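\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Finitely generated relatively projective groups]{Finitely generated relatively projective profinite groups and invariable generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $3$-generated relatively projective profinite group with infinitely many conjugacy classes of non-trivial stabilizers. This answers a question of Zalesskii in the negative. More generally, we determine all families of groups that occur as the stabilizers in a finitely generated relatively projective group, and we compute the least number of generators up to an error of $2$. As a consequence, a $2$-generated prosolvable group can act on a profinite tree with trivial edge stabilizers and infinitely many conjugacy classes of vertex stabilizers.
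\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a subgroup of a free product of discrete groups. If $G$ is generated by $d$ elements then, by the theorems of Kurosh and Grushko, its non-trivial intersections with the conjugates of the factors fall into at most $d$ conjugacy classes. This is the first of the accessibility theorems. Linnell \cite{Lin} proved accessibility over finite subgroups of bounded order, and Wilkes \cite{W} did the same for pro-$p$ groups.

For free profinite products the Kurosh theorem fails, and so does the Grushko formula \cite{Luc}. Haran \cite{Ha} introduced relatively projective groups to describe the closed subgroups of such products. In the language of \cite{HZ} these are the \emph{projective piles} $(G,T)$: here $G$ is a profinite group acting on a profinite space $T$, and the stabilizers $G_t$ play the role of the intersections with the factors. Lopes \cite{Lo} recently showed that every projective pile does come from a subgroup of a free profinite product.

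Zalesskii \cite[Section 4, Problem 1(a)]{Z} asked whether the basic finiteness statement survives: \emph{if $(G,T)$ is a projective pile and $G$ is finitely generated, are there only finitely many orbits with non-trivial stabilizers?} Using his work with Zalesskii \cite{LZ}, Lopes \cite[Corollary 2.9]{Lo} gave a positive answer when the finite quotients of $G$ lie in a class that is closed under subgroups, quotients and extensions and omits some finite group.

We show that in general the answer is negative. In fact we settle the question in the category of pro-$\C$ groups, for any class $\C$ of finite groups closed under subgroups, quotients and extensions.

\begin{thm}\label{main}
There is a projective pile $(G,T)$, with $G$ generated by $3$ elements, that has a stabilizer of order $p$ for every prime $p$. More generally, the following conditions on $\C$ are equivalent:
\begin{enumerate}
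\item[(i)] every finitely generated $\C$-projective pile has only finitely many orbits with non-trivial stabilizers;
\item[(ii)] only finitely many primes divide the orders of groups in $\C$.
\end{enumerate}
\end{thm}

The group $G$ is found inside an infinite free product, as a minimal closed subgroup containing a conjugate of every factor. By minimality $G$ is \emph{invariably generated} by these conjugates: no proper closed subgroup of $G$ contains a $G$-conjugate of each of them. We bound the number of generators of such a group in terms of first cohomology. The Hopf property then makes $G$ a retract of the free product, and this gives projectivity.

The bound involves the following invariant of a family $\HH=(H_i)_{i\in I}$ of pro-$\C$ groups. Let $h_\C(\HH)$ be the least $h\in[0,\infty]$ such that
\begin{equation}\label{h}
\prod_{i\in J}|H^1(H_i,N)|\leq |N|^h
\end{equation}
whenever $J\subseteq I$ is finite, a group $L\in\C$ acts on a non-trivial group $N\in\C$, and each $H_i$, $i\in J$, acts on $N$ through a homomorphism to $L$. The group $N$ need not be abelian. If $\C$ is the class of all finite groups, the actions of the $H_i$ on $N$ are arbitrary.

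\begin{thm}\label{generation}
Let $G$ be a pro-$\C$ group invariably generated by a family $\HH$ of closed subgroups, and suppose that $h=h_\C(\HH)$ is finite. Then $G$ is generated by $\lceil h\rceil+2$ elements, and by $\lceil h\rceil+1$ elements if it is prosolvable.
\end{thm}

For a finite group invariably generated by cyclic subgroups of pairwise coprime orders one has $h\leq 1$, and the statement is then a theorem of Detomi, Lucchini and Roney-Dougal \cite{DLR}. That case is all we need for Theorem \ref{main}. Our proof, like theirs, follows the analysis of minimal counterexamples due to Dalla Volta and Lucchini \cite{DVL}. For non-solvable groups it uses results that depend on the classification of finite simple groups.

The general case allows us to say exactly which stabilizers occur. A pile \emph{realizes} a family $(H_i)_{i\in I}$ of non-trivial groups if its orbits with non-trivial stabilizers can be indexed by $I$ so that the stabilizers in the $i$-th orbit are isomorphic to $H_i$. The next theorem takes the place of the Grushko formula.

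\begin{thm}\label{criterion}
A family $\HH$ of non-trivial pro-$\C$ groups is realized by a finitely generated $\C$-projective pile if and only if $h=h_\C(\HH)$ is finite. In this case the least number $d$ of generators of such a pile satisfies
$$h\leq d\leq\lceil h\rceil+2,$$
and $d\leq\lceil h\rceil+1$ if $\C$ consists of solvable groups.
\end{thm}

Both displayed bounds are attained (Example \ref{sharp}). For pronilpotent stabilizers the criterion becomes very simple.

\begin{cor}\label{nilpotent}
A family $(H_i)_{i\in I}$ of non-trivial pronilpotent pro-$\C$ groups is realized by a finitely generated $\C$-projective pile if and only if the direct product $\prod_{i\in I}H_i$ is finitely generated.
\end{cor}

In terms of free products and trees we obtain the following.

\begin{cor}\label{trees}
\begin{enumerate}
\item[(i)] There is a free profinite product $L\amalg F$, with $L$ procyclic and $F$ free, having a $3$-generated closed subgroup whose intersections with the conjugates of $L$ fall into infinitely many conjugacy classes.
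\item[(ii)] There is a $2$-generated prosolvable group acting on a profinite tree with trivial edge stabilizers and with a vertex stabilizer of order $p$ for every prime $p$.
\end{enumerate}
\end{cor}

\medskip
{\bf Notation}
\medskip

Subgroups of profinite groups are closed. Homomorphisms, cocycles and actions are continuous, and actions are on the left. We write $d(G)$ for the least number of topological generators of $G$, and $C_p$ for the group of order $p$. If $N$ is a finite group, $|N|_p$ is the $p$-part of its order. If $H$ is pronilpotent, $d_p(H)$ is the least number of generators of its Sylow pro-$p$ subgroup.

\section{Preliminaries}

\subsection{Piles and free products}

We use the definitions of \cite{HZ,Z,Lo}.

\begin{defi}
A \emph{pile} $(G,T)$ is a profinite group $G$ acting on a profinite space $T$. It is called pro-$\C$, or $d$-generated, if $G$ is so. A \emph{morphism} $\alpha:(B,Y)\to(A,X)$ consists of a homomorphism $B\to A$ and a continuous map $Y\to X$ with $\alpha(by)=\alpha(b)\alpha(y)$. It is a \emph{rigid epimorphism} if both maps are onto, $\alpha$ maps every stabilizer $B_y$ isomorphically onto $A_{\alpha(y)}$, and the induced map of orbit spaces is a homeomorphism.

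A pro-$\C$ pile $(G,T)$ is \emph{$\C$-projective} if, for every rigid epimorphism $\alpha:(B,Y)\to(A,X)$ of finite piles with $B\in\C$ and every morphism $\varphi:(G,T)\to(A,X)$, there is a morphism $\psi:(G,T)\to(B,Y)$ with $\alpha\psi=\varphi$. When $\C$ is the class of all finite groups, the pile is called \emph{projective}.
\end{defi}

A family of homomorphisms $H_i\to G$ is \emph{convergent} if every open subgroup of $G$ contains all but finitely many of the images. The free pro-$\C$ product $K=\coprod_{i\in I}H_i$ of pro-$\C$ groups is generated by a convergent family of embedded copies of the $H_i$, and every convergent family of homomorphisms from the $H_i$ to a pro-$\C$ group extends uniquely to $K$ (see \cite[Chapter IV, \S1]{NSW}).

\subsection{First cohomology}

Let a profinite group $H$ act on a finite group $N$. A map $c:H\to N$ is a cocycle if $x\mapsto c(x)x$ is a homomorphism $H\to N\rtimes H$. The set $H^1(H,N)$ consists of the $N$-conjugacy classes of these homomorphisms; see \cite[I.5]{S}. A cocycle is determined by its values on generators, so
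\begin{equation}\label{trivial bound}
|H^1(H,N)|\leq|N|^{d(H)}.
\end{equation}
For the trivial action, $H^1(H,N)$ is the set of conjugacy classes of homomorphisms $H\to N$. If the action factors through a quotient $\bar H$ of $H$, then the inflation $H^1(\bar H,N)\to H^1(H,N)$ is injective. Hence $h_\C$ does not increase when the members of a family are replaced by quotients.

\begin{lem}\label{sylow}
Let a finitely generated pronilpotent group $H$ act on a finite group $N$. Then $|H^1(H,N)|\leq\prod_p|N|_p^{d_p(H)}$.
\end{lem}

\begin{proof}
Any finite set of cocycles is inflated from a finite quotient of $H$, so we may assume that $H$ is finite.

Suppose first that $H$ is a $p$-group. The number of Sylow $p$-subgroups of $N$ is prime to $p$, so $H$ normalizes one of them, say $P$. Then $PH$ is a Sylow $p$-subgroup of $N\rtimes H$, and all its conjugates are $N$-conjugates. Thus every complement of $N$ is $N$-conjugate into $PH$. In other words every class contains a cocycle with values in $P$, and there are at most $|P|^{d(H)}$ such cocycles.

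In general write $H=Q\times H'$, where $Q$ is a non-trivial Sylow $p$-subgroup, and use induction on $|H|$. The restriction $H^1(H,N)\to H^1(Q,N)$ has at most $|N|_p^{d_p(H)}$ non-empty fibres. Consider the fibre containing the class of a cocycle $c$. After twisting the action by $c$, it becomes the fibre over the trivial class \cite[I.5.3]{S}, which is the image of $H^1(H',N^Q)$ for the twisted action \cite[I.5.8]{S}. Since $|N^Q|$ divides $|N|$, the fibre has at most $\prod_{q\neq p}|N|_q^{d_q(H)}$ elements.
\end{proof}

\begin{prop}\label{h nilpotent}
If $\HH=(H_i)_{i\in I}$ is a family of pronilpotent pro-$\C$ groups, then $h_\C(\HH)=d(\prod_{i\in I}H_i)$, where the right-hand side is read as $\infty$ if the product is not finitely generated.
\end{prop}

\begin{proof}
The right-hand side equals $e=\sup_p\sum_i d_p(H_i)$. For the trivial action $|H^1(H_i,C_p)|=p^{d_p(H_i)}$, and $C_p\in\C$ as soon as some $d_p(H_i)$ is non-zero. So $h_\C(\HH)\geq e$. If $e$ is finite, Lemma \ref{sylow} bounds the left-hand side of \eqref{h} by $\prod_p|N|_p^e=|N|^e$.
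\end{proof}

\subsection{Finite groups}

We list the consequences of the classification of finite simple groups that will be used.

\begin{thm}\label{cfsg}
\begin{enumerate}
\item[(i)] \cite{AG} If $V$ is a finite faithful irreducible module for a finite group $L$, then $|H^1(L,V)|<|V|$.
\item[(ii)] \cite{LM,DL} Let $L$ be a finite group with a unique minimal normal subgroup $N$, and suppose that $N$ is non-abelian. If $m\geq2$ and $l_1,\dots,l_m$ generate $L$ modulo $N$, then at least $|N|^m/2$ tuples $(n_1,\dots,n_m)\in N^m$ satisfy $\langle l_1n_1,\dots,l_mn_m\rangle=L$.
\item[(iii)] If $S$ is a non-abelian finite simple group, then $|\Out(S)|<|S|/2$.
\item[(iv)] For a finite set of primes $\pi$, there are only finitely many finite simple $\pi$-groups.
\end{enumerate}
\end{thm}

In (ii), the inequality $d(L)\leq m$ is proved in \cite{LM}. Given this, \cite{DL} shows that $m$ random elements generating $L$ modulo $N$ generate $L$ with probability at least $1/2$. By the lemma of Gasch\"utz \cite{Ga}, the number of suitable tuples does not depend on $l_1,\dots,l_m$. Statements (iii) and (iv) are standard consequences of the list of simple groups \cite{Atlas}, together with Zsigmondy's theorem in the case of (iv).

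\section{The stabilizers of a projective pile}

In this section we prove the lower bound of Theorem \ref{criterion}. The following lemma is a non-abelian form of the cohomological condition in \cite[Theorem 1.1]{Z}.

\begin{lem}\label{onto}
Let $(G,T)$ be a $\C$-projective pile and let $t_1,\dots,t_n\in T$ lie in distinct orbits. If $G$ acts on a group $N\in\C$, then the restriction map
$$H^1(G,N)\longrightarrow\prod_{j=1}^nH^1(G_{t_j},N)$$
is onto.
\end{lem}

\begin{proof}
Let $c_j:G_{t_j}\to N$ be cocycles. Choose an open normal subgroup $U$ of $G$ that acts trivially on $N$ and such that each $c_j$ is trivial on $U\cap G_{t_j}$. Put $A=G/U$. The space of $U$-orbits in $T$ is an inverse limit of finite $A$-spaces \cite[Lemma 5.6.4]{RZ}. So it has a finite quotient $A$-space $X$ into which the finite set $\bigcup_j A\cdot Ut_j$ maps injectively. Let $\varphi:(G,T)\to(A,X)$ be the natural morphism and put $x_j=\varphi(t_j)$. The points $x_j$ lie in distinct orbits, and $A_{x_j}=G_{t_j}U/U$. Thus we may regard $c_j$ as a cocycle on $A_{x_j}$.

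Put $B=N\rtimes A$, and let $X_0$ be a set of representatives of the $A$-orbits in $X$ containing $x_1,\dots,x_n$. Define
$$B(x_j)=\{c_j(a)a\mid a\in A_{x_j}\},$$
and $B(x)=A_x$ for the remaining $x\in X_0$. Let $Y$ be the disjoint union of the sets $B/B(x)$, $x\in X_0$. The projection $\alpha:B\to A$ and the map $bB(x)\mapsto\alpha(b)x$ form a rigid epimorphism $(B,Y)\to(A,X)$.

Let $\psi$ be a morphism with $\alpha\psi=\varphi$. Then $\psi(g)=c(g)\varphi(g)$ for a cocycle $c:G\to N$. The point $\psi(t_j)$ lies over $x_j$, so it has the form $n_jB(x_j)$ with $n_j\in N$. Hence $\psi(G_{t_j})\leq n_jB(x_j)n_j^{-1}$. This says that the restriction of $c$ to $G_{t_j}$ is cohomologous to $c_j$.
\end{proof}

\begin{prop}\label{lower}
If a finitely generated $\C$-projective pile $(G,T)$ realizes a family $\HH$, then $h_\C(\HH)\leq d(G)$.
\end{prop}

\begin{proof}
Identify each $H_i$ with a stabilizer in the $i$-th orbit. Let $J$, $L$, $N$ and $\varphi_i:H_i\to L$, $i\in J$, be as in \eqref{h}. Lemma \ref{onto}, applied to the trivial action of $G$ on $L$, gives a homomorphism $\varphi:G\to L$ whose restriction to $H_i$ is conjugate to $\varphi_i$ for all $i\in J$. Conjugating $\varphi_i$ does not change $|H^1(H_i,N)|$. Now let $G$ act on $N$ through $\varphi$. Lemma \ref{onto} and \eqref{trivial bound} give
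\[
\prod_{i\in J}|H^1(H_i,N)|\leq|H^1(G,N)|\leq|N|^{d(G)}.\qedhere
\]
\end{proof}

\begin{cor}\label{simple quotient}
Let $(G,T)$ be a $d$-generated $\C$-projective pile and let $S\in\C$ be a simple group. Then at most $d\log_2|S|$ orbits have stabilizers that map onto $S$.
\end{cor}

\begin{proof}
If $H$ maps onto $S$, then $|H^1(H,S)|\geq2$ for the trivial action. So $n$ such orbits give $2^n\leq|S|^d$.
\end{proof}

\section{Invariable generation}

We now prove Theorem \ref{generation}. Invariable generation enters through the following observation.

\begin{lem}\label{fixed}
Let $G$ be a finite group invariably generated by subgroups $H_i$, $i\in I$. If $G$ acts transitively on a set $\Omega$ and every $H_i$ fixes a point, then $|\Omega|=1$.
\end{lem}

\begin{proof}
A point stabilizer contains a conjugate of every $H_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Put $m=\lceil h\rceil+1$ if $G$ is prosolvable, and $m=\lceil h\rceil+2$ otherwise. It is enough to show that all finite quotients of $G$ are $m$-generated. Such a quotient is invariably generated by the images of the $H_i$, and these images still satisfy \eqref{h}. Arguing by contradiction, we may therefore assume that $G$ is finite, that $d(G)>m$, and that all proper quotients of $G$ are $m$-generated. As $G$ has finitely many subgroups, a finite subfamily of $\HH$ invariably generates it. So we may assume that $I$ is finite.

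Let $N$ be a minimal normal subgroup of $G$, on which $G$ acts by conjugation, and put $C=C_G(N)$. By \eqref{h}, the image of the restriction map
$$r:H^1(G,N)\longrightarrow\prod_{i\in I}H^1(H_i,N)$$
has at most $|N|^h$ elements. Fix $g_1,\dots,g_m$ generating $G$ modulo $N$. For $\mathbf n=(n_1,\dots,n_m)\in N^m$ put
$$G_{\mathbf n}=\langle g_1n_1,\dots,g_mn_m\rangle.$$
Then $G_{\mathbf n}N=G$ and $G_{\mathbf n}\neq G$.

\medskip
\emph{Case 1: $N$ is abelian.} The subgroup $G_{\mathbf n}\cap N$ is normal in $G$ and proper in $N$, so $G_{\mathbf n}$ is a complement of $N$. A complement meets each coset $g_jN$ in one element, so distinct tuples give distinct complements. Thus there are at least $|N|^m$ cocycles $G/N\to N$, and $|H^1(G/N,N)|\geq|N|^{m-1}$. Since $G$ splits over $N$, there is also a cocycle $G\to N$ that is the identity on $N$. Its class is not inflated from $G/N$. Therefore
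\begin{equation}\label{many}
|H^1(G,N)|>|N|^{m-1}.
\end{equation}

Let $c$ be a cocycle whose class lies in the kernel of $r$. Write $N$ additively and consider the affine action $g*x=gx+c(g)$ of $G$ on $N$. Every $H_i$ has a fixed point, so by Lemma \ref{fixed} the action is not transitive. The restriction of $c$ to $C$ is a $G$-equivariant homomorphism $C\to N$, hence it is zero or onto. If it were onto, $C$ would act transitively. So it is zero, and $c$ is inflated from $G/C$. It follows that
$$|H^1(G,N)|\leq|N|^h\,|H^1(G/C,N)|.$$

The last factor is less than $|N|$ by Theorem \ref{cfsg}(i). If $G$ is solvable, this factor equals $1$. Indeed, either $G/C$ is trivial, or a minimal normal subgroup of $G/C$ has order prime to $|N|$ and no non-zero fixed points in $N$. In both the solvable and the general case we get $|H^1(G,N)|\leq|N|^{m-1}$, contrary to \eqref{many}.

\medskip
\emph{Case 2: $N\cong S^k$ with $S$ non-abelian simple.} Here $m\geq h+2$. Put $L=G/C$, let $f_0:G\to L$ be the projection, and identify $N$ with $f_0(N)$. Then $N$ is the unique minimal normal subgroup of $L$, and $C_L(N)=1$. Let $\mathcal E$ be the set of epimorphisms $G\to L$ that agree with $f_0$ modulo $N$. We estimate $|\mathcal E|$ in two ways.

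By Theorem \ref{cfsg}(ii), at least $|N|^m/2$ tuples $\mathbf n$ satisfy $G_{\mathbf n}C=G$. For such a tuple $G_{\mathbf n}\cap N$ is normal in $G$, so $G_{\mathbf n}$ is again a complement of $N$. The composite
$$G\longrightarrow G/N\cong G_{\mathbf n}\xrightarrow{\ f_0\ }L$$
belongs to $\mathcal E$. It sends $g_j$ to $f_0(g_j)n_j$, and so it determines $\mathbf n$. Hence
\begin{equation}\label{many epis}
|\mathcal E|\geq|N|^m/2.
\end{equation}

Each $f\in\mathcal E$ defines a cocycle $g\mapsto f(g)f_0(g)^{-1}$ with values in $N$. Suppose that the classes defined by $f,f'\in\mathcal E$ have the same image under $r$. Then $f$ and $f'$ are $N$-conjugate on each $H_i$. So each $H_i$ has a fixed point for the action
$$g*x=f(g)\,x\,f'(g)^{-1}$$
of $G$ on $N$, and by Lemma \ref{fixed} this action is not transitive. The group $f(\ker f')$ is normal in $L$ and contained in $N$. If it were equal to $N$, then $\ker f'$ would act transitively. Therefore it is trivial, and $\ker f=\ker f'$. Thus $f'=\gamma f$, where $\gamma$ belongs to the group $\Gamma$ of automorphisms of $L$ that induce the identity on $L/N$. This proves that $|\mathcal E|\leq|N|^h|\Gamma|$.

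Since $C_L(N)=1$, the group $\Gamma$ acts faithfully on $N$. Its image $\bar\Gamma$ in
$$\Out(N)=\Out(S)\wr\Sym(k)$$
centralizes the image $\bar L$ of $L$. The wreath product acts faithfully on $\Omega=\Out(S)\times\{1,\dots,k\}$, and this action commutes with right multiplication by $\Out(S)$ on the first coordinate. Since $L$ permutes the $k$ simple factors transitively, $\bar L$ and these right multiplications generate a transitive group on $\Omega$. This group is centralized by $\bar\Gamma$, so $\bar\Gamma$ acts freely on $\Omega$. By Theorem \ref{cfsg}(iii),
$$|\Gamma|\leq|N|\,|\bar\Gamma|\leq|N|\,k\,|\Out(S)|<|N|^2/2.$$
Consequently $|\mathcal E|<|N|^{h+2}/2\leq|N|^m/2$, contrary to \eqref{many epis}.
\end{proof}

\section{Finitely generated retracts of free products}

\begin{lem}\label{minimal}
Let $H_i$, $i\in I$, be subgroups of a profinite group $K$. Then there are elements $g_i\in K$ and a subgroup $G$ of $K$ that contains the groups $g_iH_ig_i^{-1}$ and is invariably generated by them.
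\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of subgroups of $K$ that contain a $K$-conjugate of every $H_i$. If $(M_\lambda)$ is a chain in $\mathcal S$ and $i\in I$, then the sets $\{g\in K\mid gH_ig^{-1}\leq M_\lambda\}$ are closed, non-empty and nested. By compactness they have a common point, so $\bigcap_\lambda M_\lambda\in\mathcal S$. By Zorn's lemma $\mathcal S$ has a minimal element $G$. Choose $g_i$ with $g_iH_ig_i^{-1}\leq G$. A subgroup of $G$ containing a conjugate of each of these groups belongs to $\mathcal S$, and so equals $G$.
\end{proof}

\begin{prop}\label{construction}
Let $\HH=(H_i)_{i\in I}$ be a family of non-trivial pro-$\C$ groups with $h=h_\C(\HH)<\infty$, and let $K=\coprod_{i\in I}H_i$ be their free pro-$\C$ product. Then $\HH$ is realized by a $\C$-projective pile $(G,T)$ such that:
\begin{enumerate}
\item[(i)] $G$ is a retract of $K$, and the stabilizers in the $i$-th orbit are $K$-conjugates of $H_i$;
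\item[(ii)] $d(G)\leq\lceil h\rceil+2$, and $d(G)\leq\lceil h\rceil+1$ if $\C$ consists of solvable groups;
\item[(iii)] the map from $T$ to its orbit space has a continuous section.
\end{enumerate}
\end{prop}

\begin{proof}
Take $G\leq K$ and $g_i\in K$ as in Lemma \ref{minimal}, and put $G_i=g_iH_ig_i^{-1}$. Theorem \ref{generation} gives (ii).

\medskip
\emph{The retraction.} An open normal subgroup of $K$ contains $G_i$ whenever it contains $H_i$. Hence the homomorphisms $H_i\to G$, $x\mapsto g_ixg_i^{-1}$, form a convergent family and extend to a homomorphism $\rho:K\to G$. We have $\rho(H_i)=G_i$ and
$$\rho(G_i)=\rho(g_i)G_i\rho(g_i)^{-1}.$$
Thus $\rho(G)$ contains a $G$-conjugate of every $G_i$, and so $\rho(G)=G$. A surjective endomorphism of a finitely generated profinite group is an automorphism \cite[Proposition 2.5.2]{RZ}. Let $\sigma:G\to G\leq K$ be the inverse of $\rho|_G$. Then $\rho\sigma=\mathrm{id}_G$, and $\sigma\rho$ is a retraction of $K$ onto $G$.

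Put $k_i=\sigma\rho(g_i)^{-1}g_i$. For $x\in H_i$ the element $g_ixg_i^{-1}$ is fixed by $\sigma\rho$. Therefore
\begin{equation}\label{section}
\rho(k_i)=1\qquad\text{and}\qquad\sigma\rho(x)=k_ixk_i^{-1}\quad(x\in H_i).
\end{equation}

\medskip
\emph{The space $T$.} Let $I^*=I\cup\{*\}$ be the one point compactification of the discrete set $I$, and put $G_*=1$. Let $T$ be the quotient of $G\times I^*$ obtained by identifying $(g,i)$ with $(g',i)$ whenever $gG_i=g'G_i$. Denote the image of $(1,i)$ by $t_i$.

Let $U$ be an open normal subgroup of $G$, and let $J\subseteq I$ be a finite set such that $G_i\leq U$ for $i\notin J$. There is a continuous equivariant map
$$T\longrightarrow G/U\ \sqcup\ \bigsqcup_{j\in J}G/G_jU,$$
which sends $gt_i$ to $gG_iU$ in the $i$-th piece if $i\in J$, and to $gU$ in the first piece otherwise. These maps separate the points of the compact space $T$. Hence $T$ is a profinite $G$-space. Its orbit space is $I^*$, the map $i\mapsto t_i$ is a continuous section, and the stabilizer of $t_i$ is $G_i$. This proves (i) and (iii), and shows that $(G,T)$ realizes $\HH$.

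\medskip
\emph{Projectivity.} Let $\alpha:(B,Y)\to(A,X)$ be a rigid epimorphism of finite piles with $B\in\C$, and let $\varphi:(G,T)\to(A,X)$ be a morphism. Put $x_i=\varphi(t_i)$. By continuity there is a finite set $J\subseteq I$ such that $x_i=x_*$ and $\varphi(G_i)=1$ for $i\notin J$. For $i\in J\cup\{*\}$ choose a point $y_i\in Y$ over $x_i$.

For $i\in J$ we have $\varphi\rho(H_i)\leq A_{x_i}$, and $\alpha$ maps $B_{y_i}$ isomorphically onto $A_{x_i}$. So $\varphi\rho|_{H_i}$ lifts to a homomorphism $H_i\to B_{y_i}$. These lifts, together with the trivial homomorphisms $H_i\to B$ for $i\notin J$, extend to a homomorphism $\Psi:K\to B$ with $\alpha\Psi=\varphi\rho$. Define $\psi=\Psi\sigma:G\to B$. Then $\alpha\psi=\varphi$ on $G$, and by \eqref{section}
$$\psi(G_i)=\Psi(k_i)\Psi(H_i)\Psi(k_i)^{-1},\qquad\alpha\Psi(k_i)=1\qquad(i\in I).$$

Put $z_i=\Psi(k_i)y_i$ for $i\in J$, and $z_i=y_*$ for $i\in I^*\setminus J$. In both cases $\alpha(z_i)=x_i$ and $\psi(G_i)$ fixes $z_i$. Moreover, the map $i\mapsto z_i$ is continuous on $I^*$. Hence the formula $\psi(gt_i)=\psi(g)z_i$ defines a continuous map $T\to Y$. We obtain a morphism $\psi:(G,T)\to(B,Y)$ with $\alpha\psi=\varphi$.
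\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorem \ref{criterion} and Corollary \ref{nilpotent}]
The necessity of the condition $h<\infty$ and the lower bound are given by Proposition \ref{lower}. The sufficiency and the upper bounds are given by Proposition \ref{construction}. The corollary follows from the theorem and Proposition \ref{h nilpotent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ be the set of primes that divide the orders of groups in $\C$. Then $C_p\in\C$ for all $p\in\pi$. The group $\prod_{p\in\pi}C_p$ is procyclic, so the family $(C_p)_{p\in\pi}$ has $h_\C\leq1$ by Proposition \ref{h nilpotent}. By Theorem \ref{criterion} it is realized by a $3$-generated $\C$-projective pile. This proves the first statement, and shows that (i) implies (ii).

Conversely, suppose that $\pi$ is finite. By Theorem \ref{cfsg}(iv), the class $\C$ contains only finitely many simple groups up to isomorphism. Every non-trivial stabilizer maps onto one of them, so (i) follows from Corollary \ref{simple quotient}.
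\end{proof}

\section{Actions on trees and examples}

\begin{proof}[Proof of Corollary \ref{trees}]
We apply Proposition \ref{construction} to the family of all groups $C_p$, for which $h=1$.

(i) Let $\C$ be the class of all finite groups, and put $L=\prod_pC_p$. The natural homomorphism $K\to L$ is injective on every conjugate of a free factor. So its restriction to $G$ is injective on every stabilizer $G_t$. By \cite[Theorem 1.1]{Lo}, a projective pile with such a homomorphism admits an embedding of $G$ in $L\amalg F$, with $F$ free profinite, under which each $G_t$ is the intersection of $G$ with a conjugate of $L$. Here $d(G)\leq3$, and these intersections include groups of all prime orders.

(ii) Let $\C$ be the class of finite solvable groups, so that $d(G)\leq2$. By \cite[Theorem 4.1(ii)]{Z}, a $\C$-projective pile whose orbit map has a continuous section gives an action of $G$ on a pro-$\C$ tree with trivial edge stabilizers, in which the non-trivial vertex stabilizers are the non-trivial groups $G_t$. Since $\C$ involves all primes, a pro-$\C$ tree is a profinite tree.
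\end{proof}

The proof of (ii) does not use the classification of finite simple groups. We end with two examples, in which $\C$ is the class of all finite groups.

\begin{example}\label{sharp}
The bounds $h\leq d\leq\lceil h\rceil+2$ of Theorem \ref{criterion} are attained. For the lower one, let a non-trivial finite $p$-group act on a single point.

For the upper one, we show that a finitely generated projective pile $(G,T)$ with stabilizers of orders $2$, $3$ and $5$ has $d(G)\geq3$. By Lemma \ref{onto} there is a homomorphism $G\to\mathrm{SL}_2(4)\cong A_5$ that is trivial on the first of these stabilizers and injective on the other two. It is onto, because the order of its image is divisible by $15$. Let $V=\F_4^2$ be the natural module, for which $|H^1(\mathrm{SL}_2(4),V)|=4$. By Lemma \ref{onto} the restriction
$$H^1(G,V)\longrightarrow H^1(C_2,V)=\Hom(C_2,V)$$
is onto. Its kernel contains the classes inflated from $\mathrm{SL}_2(4)$, so $|H^1(G,V)|\geq4|V|$. On the other hand $|H^1(G,V)|\leq|V|^{d(G)-1}$, since $V^G=0$. Hence $d(G)\geq3$. In particular, the family of all $C_p$ has $h=1$ and $d=3$.
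\end{example}

\begin{example}
Corollary \ref{nilpotent} does not extend to metabelian groups. For each odd prime $q$, let $V_q$ be a faithful irreducible $\F_2[C_q]$-module and put $H_q=V_q\rtimes C_q$. The product $\prod_qH_q$ is generated by a generator of $\prod_qC_q$ together with any element of $\prod_qV_q$ whose coordinates are all non-zero.

On the other hand, $H^1(H_q,V_q)\cong\End_{C_q}(V_q)$ has order $|V_q|$. Given a finite set $J$ of odd primes, choose a non-zero $\F_2$-vector space $N$ whose dimension is divisible by $\dim V_q$ for all $q\in J$. Let $H_q$ act on $N$ as on a direct sum of copies of $V_q$. Then
$$\prod_{q\in J}|H^1(H_q,N)|=|N|^{|J|}.$$
By Proposition \ref{lower}, at most $d$ of the groups $H_q$ occur as stabilizers in a $d$-generated projective pile.
\end{example}

\end{document}
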